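# Exact transport criterion for a temperature-induced percolation transition in nanocomposite films

Claude

*Autonomous unpublished manuscript*

**Abstract** : Cooling a granular metal near its percolation threshold can close constrictions of the infinite cluster, and has been proposed to act like a reduction of the metal fraction. We determine which temperature dependences of the resistivity and low-field Hall coefficient such a mechanism can produce. For any microstructure and any set of barriers, the data obey one matrix inequality that couples all temperatures. Conversely, all data obeying it are reproduced, up to a common scale factor and to any accuracy, by cutting a network made of a single metal. Cooling and removing metal therefore generate the same transport curves. A Hall step requires a resistivity step, but only of second order in its size, and we give the optimal constant. An abrupt Hall anomaly with a smooth conductivity thus needs neither a second conduction mechanism nor a large loss of metal from the cluster.

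**Introduction**

Above the percolation threshold, a metal-insulator composite conducts through an Infinite Cluster (IC) of touching grains. Scaling theory predicts that its Hall coefficient grows as the metal fraction approaches the threshold.[1,2] In a regular granular array, by contrast, the classical Hall coefficient does not depend on the intergrain conductance.[3] Within classical transport, a strong temperature dependence of the Hall effect therefore signals a rearrangement of the currents.

Raquet *et al.* reported such an anomaly in Fe-SiO₂ films.[4] The ordinary Hall coefficient rises about tenfold on cooling through 70 K, while the conductivity varies smoothly. They attributed this to Quantum Size Effect (QSE) barriers in the constrictions of the IC. They concluded that cooling resembles a decrease of the metal fraction, that the conducting volume falls sharply, and that two conduction mechanisms are needed. These conclusions rest on a qualitative comparison with Ref. [1].

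The rigorous results known to us concern one state of a sample at a time. Briane and Milton showed that geometry can reverse or greatly enhance the Hall coefficient, and they bounded the enhancement.[5,6] Their bound limits the effective Hall mobility to twice the largest local one.[7] Kern and Milton removed this factor of two,[8] and then obtained and conjectured finer bounds for isotropic composites.[9] Applied at each temperature, such bounds still allow the Hall coefficient to jump at constant resistivity. They also leave open which curves can actually occur.

Here we solve the problem for any number of temperatures, by giving a condition that is necessary and, in the limit of high resistivity, sufficient. The work is theoretical, and the only experimental numbers used are those quoted in Ref. [4].

**Model**

The sample is periodic, with a cell that may be arbitrarily large and disordered. Brackets denote cell averages. To first order in the magnetic field,

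$$\mathbf E=\rho(\mathbf r,T)\,\mathbf j+R(\mathbf r)\,\mathbf B\times\mathbf j ,$$

with $\rho=\infty$ in a perfect insulator. We take temperatures $T_1>\dots>T_n$, write $\rho_k(\mathbf r)=\rho(\mathbf r,T_k)$, and assume that the sample still conducts at $T_n$. A *closing mechanism* is defined by two properties:

(i) Cooling never lowers the local resistivity: $\rho_1(\mathbf r)\le\dots\le\rho_n(\mathbf r)$.

(ii) The local Hall coefficient is independent of temperature, and $|R(\mathbf r)|\le\mu\rho_1(\mathbf r)$, where $\mu$ is the largest local Hall mobility.

This covers QSE barriers of any size distribution, complete breaks, and hopping through a matrix with no Hall effect of its own. A temperature-dependent factor common to all local resistivities, or to all local Hall coefficients, leaves the currents unchanged and can be divided out first.

Let $\mathbf j_k^\alpha$ be the zero-field current at $T_k$ whose mean is the unit vector $\mathbf e_\alpha$. It minimises $\langle\rho_k|\mathbf j|^2\rangle$ among divergence-free fields with that mean, and the minimum is $\rho^*_{k,\alpha\alpha}$. For $\mathbf B$ along $z$, Bergman's formula[10,5] gives the effective Hall coefficient:

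$$R_k^*=\big\langle R\,(\mathbf j_k^x\times\mathbf j_k^y)_z\big\rangle .\tag{1}$$

We treat two settings together.

*Film.* The field is normal to the film and the three-dimensional microstructure is arbitrary. With $\rho_k^*$ the mean of the $xx$ and $yy$ resistivities, we put

$$s_k=\rho_k^*,\qquad h_k=R_k^*/\mu .$$

*Isotropic composite of one metal.* The effective tensors are scalars. Wherever current flows, $R=R_m$ and $\rho_1\ge\rho_m$, where $R_m>0$ (the sign is immaterial) and $\rho_m$ are the values for the metal. With $\mu=R_m/\rho_m$, we put

$$s_k=\rho_k^*-\rho_m,\qquad h_k=2(R_k^*-R_m)/\mu .$$

**Results and Analysis**

Let $M$ be the $n\times n$ matrix $M_{kl}=s_{\min(k,l)}$. The criterion is that there exist a real symmetric matrix $H$ with

$$H_{kk}=h_k\quad(k=1,\dots,n),\qquad -M\le H\le M, \tag{C}$$

where the inequalities are between quadratic forms.

**Result 1.** *In either setting, every closing mechanism satisfies (C).*

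**Result 2.** *Let $(s_k,h_k)$ satisfy (C). Fix a metal, a metal fraction in $(0,1)$ and $\delta>0$. In either setting, and for every sufficiently large $\Lambda$, there is a structure made of this metal and a perfect insulator with the following property. Successive cuts, removing in total a volume fraction below $\delta$, take it through $n$ states whose data $(\tilde s_k,\tilde h_k)$ obey*

$$|\tilde s_k/\Lambda-s_k|+|\tilde h_k/\Lambda-h_k|<\delta .$$

Large $\Lambda$ means $\rho^*\gg\rho_m$, which is the regime met near a percolation threshold.

For $n=1$, (C) is the mobility bound of Ref. [8] in the film setting. In the isotropic setting, its upper half is the insulating-phase limit of Eq. (23) proposed in Ref. [9]. Our contribution is the coupling between temperatures and its converse.

*Proof of Result 1.* We use the currents at one temperature as trial fields at another, an idea that goes back to Prager.[11] For $k\le l$, the field $\mathbf j_l^\alpha-\mathbf j_k^\alpha$ is divergence-free with zero mean. By (i), it has finite dissipation at $T_k$. The minimising property of $\mathbf j_k^\alpha$ then gives

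$$\langle\rho_k\,\mathbf j_k^\alpha\cdot\mathbf j_l^\alpha\rangle=\rho^*_{k,\alpha\alpha}.$$

Put $\rho_0=\rho_1$ for the film and $\rho_0=\rho_m$ for the isotropic composite. For real $c_k$, let $\mathbf J^\alpha=\sum_kc_k\mathbf j_k^\alpha$. Writing $\rho_{\min(k,l)}$ as a sum of increments, we obtain

$$\sum_{k,l}c_kc_l\,\rho^*_{\min(k,l),\alpha\alpha}=\langle\rho_0|\mathbf J^\alpha|^2\rangle+\sum_{i=1}^n\Big\langle(\rho_i-\rho_{i-1})\Big|\sum_{k\ge i}c_k\mathbf j_k^\alpha\Big|^2\Big\rangle\ \ge\ \langle\rho_0|\mathbf J^\alpha|^2\rangle .\tag{2}$$

Where $\rho_i=\infty$, the currents with $k\ge i$ vanish and the corresponding term is zero.

For the film, define $H$ by $c\cdot Hc=\mu^{-1}\langle R(\mathbf J^x\times\mathbf J^y)_z\rangle$. By (1), its diagonal is $h_k$. By (ii) and (2),

$$|c\cdot Hc|\le\tfrac12\langle\rho_1(|\mathbf J^x|^2+|\mathbf J^y|^2)\rangle\le c\cdot Mc .$$

For the isotropic composite, let $X_k$ be the $3\times3$ matrix with columns $\mathbf j_k^\alpha-\mathbf e_\alpha$, and let $X=\sum c_kX_k$. Denote by $I_2(X)$ the sum of the principal $2\times2$ minors. Averaging (1) over the three field directions gives

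$$R_k^*/R_m=1+\tfrac13\langle I_2(X_k)\rangle .$$

The form $c\cdot Hc=\frac23\rho_m\langle I_2(X)\rangle$ therefore has diagonal $h_k$.

We bound it by Tartar's Fourier argument.[12] Expand $X$ in sines and cosines; there is no constant term. Both $I_2(X)$ and $|X|^2=\sum X_{\alpha\beta}^2$ are invariant under rotations, so for each mode we may take the wave vector along the third axis. The columns are divergence-free, so the third row vanishes. Hence $|I_2|=|X_{11}X_{22}-X_{12}X_{21}|\le\frac12|X|^2$ for that mode. Summing over modes and using (2),

$$|c\cdot Hc|\le\frac{\rho_m}{3}\langle|X|^2\rangle=\frac{\rho_m}{3}\sum_\alpha\Big[\langle|\mathbf J^\alpha|^2\rangle-\Big(\sum_kc_k\Big)^2\Big]\le c\cdot Mc .\qquad\blacksquare$$

*Proof of Result 2.* We build a network of massive "lakes" joined by thin plates. The freedom to wire a network without crossings in three dimensions has been exploited in Refs. [13,14], and Hall elements joined by leads appear in Ref. [7]. The difficulty here is that one structure must solve $n$ conduction problems while only losing metal. We achieve this by labelling each lake with the potentials it will have at all $n$ temperatures. We begin with the film.

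*Step 1: integer data.* The matrices $M^\pm=(M\pm H)/2$ are positive semidefinite. Adding a small multiple of the matrix $\min(k,l)$ to both makes them positive definite and preserves the form of $M$. After a further small perturbation and a change of scale, we may assume that $M^\pm$ are rational and the $s_k$ are positive integers.

Gaussian elimination writes each of $M^\pm$ as a positive combination of $n$ rank-one matrices with integer vectors. We thus have vectors $\lambda^a\in\mathbb Z^n$, weights $\gamma_a>0$ and signs $\eta_a=\pm1$, for $a=1,\dots,2n$, with

$$\sum_a\gamma_a\lambda_k^a\lambda_l^a=s_{\min(k,l)},\qquad\sum_a\eta_a\gamma_a(\lambda_k^a)^2=h_k .\tag{3}$$

*Step 2: the network.* The cell is a unit cube. The parameters are integers $L\gg N\gg1$ and a small thickness $t$. Let $s=(s_1,\dots,s_n)$ and

$$D=\{p\in\mathbb Z^n:\ 0\le p_1<s_1,\ |p_l|\le2L\ \text{ for } l\ge2\}.$$

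The cell contains one lake for each label $(p,q)\in D\times D$. Translation by $\mathbf e_x$ changes the label to $(p+s,q)$, and translation by $\mathbf e_y$ changes it to $(p,q+s)$.

Take a smooth function $\chi\ge0$ supported in $[-1,1]$, with $\chi(0)>0$. Set

$$\varphi(p)=\prod_{l=2}^n\chi\Big(\frac{p_l-p_1s_l/s_1}{L}\Big),\qquad Z=\Big(\sum_{p\in D}\varphi(p)\Big)^2,\qquad W=tZN^2 .$$

The function $\varphi$ is constant along $s$. Its first derivatives are $O(L^{-1})$ and its second derivatives are $O(L^{-2})$. The number $Z$ is of order $|D|^2$. The lakes are joined by three kinds of element.

- *Plates.* For each $a$ and each $(p,q)$ with $\varphi(p)\varphi(q)>0$, there is a small horizontal square plate of thickness $t\gamma_a\varphi(p)\varphi(q)$. It has coordinates $(\xi,\zeta)\in[0,N]^2$, proportional to $(x,\eta_ay)$ up to a shift. Each side carries $N$ contacts, which cover the intervals $[i+\frac14,i+\frac34]$, $0\le i<N$, through the full thickness. With $\lambda=\lambda^a$, contact $i$ is attached to the following lake, which exists because $L\gg N$:

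| side | $\xi=0$ | $\xi=N$ | $\zeta=0$ | $\zeta=N$ |
|---|---|---|---|---|
| lake | $(p,\,q+i\lambda)$ | $(p+N\lambda,\,q+i\lambda)$ | $(p+i\lambda,\,q)$ | $(p+i\lambda,\,q+N\lambda)$ |

- *Links.* Each pair of nearest-neighbour labels in $D\times D$ is joined by a square of thickness $t$, with two opposite sides as contacts.

- *Bridges.* If such a pair differs in $p_l$ or $q_l$ with $l\ge2$, it is also joined by a massive tube. This tube is cut by a narrow slit between $T_{l-1}$ and $T_l$.

Each lake reaches its contacts through tubular arms with flat ends. There are finitely many tubes per cell, so they can be laid without crossing. Lakes and bridges are Lipschitz bodies that do not depend on $t$. Their volume and that of the slits can be as small as we wish, and isolated grains then supply the prescribed metal fraction.

At $T_k$, the lakes sharing $p_1,\dots,p_k$ and $q_1,\dots,q_k$ form one massive body. Below, $C$ denotes constants independent of $N$, $L$ and $t$. Constants $C'$ are independent of $t$ only.

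*Step 3: a trial potential.* Fix $k$. Put $U=p_k$ on the body containing lake $(p,q)$, and interpolate linearly on the links. On a plate put $U=p_k+\lambda_k\xi$. Near contact $i$ on the sides $\zeta=0,N$, add $\lambda_k(i-\xi)$ times a fixed cutoff function, so that $U$ matches the lake. These corrections have bounded gradient and occupy an area $O(N)$ of the square.

The potential $U$ increases by $s_k$ per period along $x$ and is periodic along $y$. We claim that for every periodic $v$ on the metal present at $T_k$,

$$\Big|\int\nabla U\cdot\nabla v\Big|\le\varepsilon\sqrt W\,\|v\|,\qquad\varepsilon=C\Big(N^{-1/2}+\frac{N^2}{L}\Big)+C't^{1/4},\tag{4}$$

where $\|v\|^2=\int|\nabla v|^2$ and integrals run over the metal in one cell. We make three replacements in the integral.

First, we drop the links and the corrections. Their Dirichlet integral is $O(tZN)$, so the error is at most $CN^{-1/2}\sqrt W\|v\|$. Each plate now contributes

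$$t\gamma_a\varphi(p)\varphi(q)\,\lambda_k^a\int_0^N[\bar v(N,\zeta)-\bar v(0,\zeta)]\,d\zeta ,$$

where $\bar v$ is the average of $v$ across the thickness.

Second, we replace the mean of $\bar v$ on each unit segment by its mean on the contact. By the trace and Poincaré inequalities, the difference is at most $C$ times the $L^2$ norm of $\nabla\bar v$ on the adjacent unit square. The Cauchy–Schwarz inequality, applied to the $2N$ segments and then to the plates, again bounds the total error by $CN^{-1/2}\sqrt W\|v\|$.

Third, we replace each contact mean by the mean $v(p,q)$ over the adjoining massive body. The contact area is proportional to $t$, and the trace of an $H^1$ function on a Lipschitz body in three dimensions is bounded in $L^4$. The two means therefore differ by at most $C't^{-1/4}\|v\|$. The total error is at most $C't^{1/4}\sqrt W\|v\|$.

After relabelling, what remains is $t\sum_{D\times D}f(p,q)\,v(p,q)$, where

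$$f=\sum_a\gamma_a\lambda_k^a\,[\varphi(p-N\lambda^a)-\varphi(p)]\sum_{i=0}^{N-1}\varphi(q-i\lambda^a).$$

Taylor's formula and (3) give

$$f=-N^2\varphi(q)\sum_ls_{\min(k,l)}\,\partial_l\varphi(p)+O(N^3/L^2).$$

Since $\sum_ls_l\,\partial_l\varphi=0$, only terms with $l>k$ survive. Replacing derivatives by differences, we find

$$f=N^2\varphi(q)\sum_{l>k}(s_l-s_k)\,[\varphi(p+e_l)-\varphi(p)]+f_1,\qquad|f_1|\le CN^3/L^2 ,$$

where $e_l$ is the $l$-th unit vector of $\mathbb Z^n$. For $l>k$ the bridges are intact, so $v(p,q)$ does not depend on $p_l$. The displayed sum therefore telescopes to zero when summed against $v$.

It remains to bound the term with $f_1$. Adding a constant to $v$, we may assume $\sum v(p,q)=0$. The discrete Poincaré inequality on the box $D\times D$ gives

$$\Big(\sum v(p,q)^2\Big)^{1/2}\le CL\Big(\sum_{\rm links}(\Delta v)^2\Big)^{1/2}\le CL\,(t^{-1/2}+C't^{-1/4})\,\|v\| .$$

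The last step holds because $t$ times the squared difference of a link's two contact means is at most the Dirichlet integral of $v$ on that link. Since $|D|\le C\sqrt Z$,

$$t\,\Big|\sum f_1v\Big|\le\big(CN^2/L+C't^{1/4}\big)\sqrt W\,\|v\| .$$

This proves (4). Choosing $N$, then $L$, then $t$, we make $\varepsilon$ as small as we wish for all $k$ at once.

*Step 4: effective coefficients.* The exact potential is $u^x=U+v$, where $v$ is periodic and $\int\nabla u^x\cdot\nabla v=0$. Hence (4) gives $\|v\|\le\varepsilon\sqrt W$. The same argument applies to $u^y$, whose trial potential is $q_k$ on the lakes and $q_k+\lambda_k\zeta$ on the plates.

Quadratic integrals can now be evaluated on the trial potentials. By (3),

$$\int\nabla u^\alpha\cdot\nabla u^\beta=W[s_k\delta_{\alpha\beta}+O(\varepsilon)],\qquad\int(\nabla u^x\times\nabla u^y)_z=W[h_k+O(\varepsilon)] .$$

The first integral is also $s_k$ times the $\beta$ component of $\int\nabla u^\alpha$. The currents with unit mean are therefore $\nabla u^\alpha/W$, up to relative errors $O(\varepsilon)$. With $\Lambda=\rho_m/W$, we obtain

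$$\rho_k^*=\Lambda[s_k+O(\varepsilon)],\qquad R_k^*/\mu=\Lambda[h_k+O(\varepsilon)] .$$

Every sufficiently large $\Lambda$ is reached by decreasing $t$. This proves the film case.

*Step 5: isotropy.* Stack disconnected copies of the film along $z$, and superpose the images of this stack under the 24 rotations of the cube. With small plates and thin tubes in general position, the images are disjoint. Cubic symmetry makes the effective tensors scalar.

A given direction of current is carried by 16 images. For a given field direction, only the 8 images normal to it contribute to (1). Therefore

$$\rho_k^*=\frac{\rho_m}{16W}[s_k+O(\varepsilon)],\qquad R_k^*=\frac{R_m}{32W}[h_k+O(\varepsilon)] .$$

Taking $\Lambda=\rho_m/(16W)$ proves the claim, since $\rho_m/\Lambda\to0$. $\blacksquare$

We now put (C) in explicit form, assuming $s_1>0$.

*Two temperatures.* Define $\theta_k\in[0,\pi]$ by $\cos\theta_k=h_k/s_k$. In a film, this is the effective Hall mobility divided by $\mu$. The diagonal entries of $M^+$ and $M^-$ are $s_k\cos^2(\theta_k/2)$ and $s_k\sin^2(\theta_k/2)$. Their off-diagonal entries must add up to $s_1$, and positivity allows any sum up to $\sqrt{s_1s_2}\cos[(\theta_2-\theta_1)/2]$. For $n=2$, (C) is thus equivalent to $|h_k|\le s_k$ together with

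$$\frac{s_1}{s_2}\le\cos^2\frac{\theta_2-\theta_1}{2}.\tag{5}$$

For example, suppressing the Hall effect of a uniform film requires at least doubling its resistivity. Equality is approached by splitting the film into two layers and slitting one along $x$ and the other along $y$.

*Size of a Hall step.* The matrices allowed by (C) are $H=M^{1/2}QM^{1/2}$, with $Q$ symmetric and $\|Q\|\le1$. Thus $h_k=b_k\cdot Qb_k$, where $b_k=M^{1/2}e_k$ and $b_k\cdot b_l=s_{\min(k,l)}$.

The largest possible $|h_2-h_1|$ is the sum of the absolute eigenvalues of $b_2b_2^{\mathsf T}-b_1b_1^{\mathsf T}$. On the span of $b_1$ and $b_2$, this matrix has trace $\Delta s=s_2-s_1$ and determinant $-s_1\Delta s$. Hence

$$(\Delta h)^2\le\Delta s\,(4s_1+\Delta s),\tag{6}$$

and by Result 2 this bound cannot be improved.

*Shape of a Hall step.* Let $s_k$ be strictly increasing. The increments $b_k-b_{k-1}$ are orthogonal to one another and to $b_1$, with squared lengths $s_k-s_{k-1}$. Put $g_k=2(b_k-b_1)\cdot Qb_1$. Expanding $h_k$ and applying Bessel's inequality to $Qb_1$, we find

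$$|h_k-h_1-g_k|\le s_k-s_1,\qquad\sum_{k=2}^n\frac{(g_k-g_{k-1})^2}{s_k-s_{k-1}}\le4s_1\sin^2\theta_1 .\tag{7}$$

Every sequence with $g_1=0$ obeying the second inequality occurs, because a scaled reflection $Q$ can send $b_1$ to any vector of no greater length. When the resistivity changes little, (7) therefore describes all possible Hall curves to leading order.

The full criterion is stronger than all its two-temperature cases together. Take $s=(1,1+\tau,1+2\tau)$ and $h=(0,A,0)$ with $\tau\ll1$. Then (5) permits $A\simeq2\sqrt\tau$, whereas (7) requires $A\le\sqrt{2\tau}+O(\tau)$.

**Discussion**

Results 1 and 2 give an exact form to the analogy proposed in Ref. [4]. Take any film with any closing mechanism. Its data satisfy (C), so they are reproduced to any accuracy by removing metal from a single-metal structure with the same $\mu$. The scale factor can be set to one by choosing $\rho_m$ small enough. Conversely, removing metal is itself a closing mechanism. The two processes thus have the same closure of attainable curves, and (C) describes it.

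We next consider the need for two conduction mechanisms. In Ref. [4], the room-temperature Hall density is close to that of the bulk metal, and it falls about tenfold below 70 K. Taking the isotropic setting with $R^*$ rising from $R_m$ to $10R_m$, we have $\Delta h=18\rho_m$. For $\rho^*\gg9\rho_m$, Eq. (6) becomes

$$\frac{\Delta\rho^*}{\rho^*}\gtrsim\Big(\frac{9\rho_m}{\rho^*}\Big)^2 .$$

At an illustrative ratio $\rho^*/\rho_m=100$, the required resistivity step is only 0.8%, which is easily hidden in a smooth background.

Tenfold Hall steps with small resistivity steps do occur. The data $s=(1,1+\tau)$ and $h=(\sqrt\tau/9,\,10\sqrt\tau/9)$ satisfy (5) for small $\tau$. By Result 2, a single metal then shows a tenfold Hall step with an arbitrarily small relative change of resistivity. The contrast between the two measured curves is therefore not, by itself, evidence for a second mechanism.

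Nor does the Hall coefficient measure how much metal is lost from the IC. In our construction, all lakes remain connected and the removed volume is arbitrarily small. Yet $R^*$ may rise, fall or change sign. Inferring a reduction of the conducting volume requires further assumptions about the geometry.

The criterion also gives a test that needs no model of the microstructure. Given $\mu$, checking (C) on measured data is a semidefinite feasibility problem, and (5) can be checked by hand. A violation excludes every closing mechanism within local transport. It would point to a change in the grains themselves, such as the interaction corrections of Ref. [3].

These results have limits. The structures of Result 2 are designed, so they show what is possible and do not predict the curve of a particular random film. For a given metal, sufficiency holds only asymptotically at large $\rho^*/\rho_m$, whereas necessity holds at every resistivity. We have not treated the noise or the correlation-length peak of Ref. [4]. Finally, (C) does not distinguish QSE barriers from barriers of another origin.

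**Conclusion**

Condition (C) characterises the resistivity and Hall curves that can result from closing the constrictions of a percolating conductor. It holds for every microstructure, and cuts in a single metal approach every set of data that it allows. This makes precise the sense in which cooling is equivalent to removing metal. It also extends the known single-state Hall bounds to optimal bounds on a whole temperature dependence, in which a small Hall step can be as large as the square root of the accompanying resistivity step.
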